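\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{t_{\rm grav}}

\title{Convergence of Philip's Infiltration Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The infiltration of water into a uniform soil is commonly described by a series in powers of $t^{1/2}$, which Philip derived formally from Richards' equation in 1957. We prove that this series converges to the solution for a general soil. The hydraulic functions need only be continuous, with a finite Kirchhoff potential and a conductivity that is Lipschitz at the initial water content. Ponding and dry initial states are allowed. When the conductivity is convex, the series converges at least up to the time $\tg/136$, where $\tg$ is Philip's gravity time, and its remainders obey explicit bounds whose constants do not depend on the soil. The same bounds hold for sharp-front soils. We also show that $1/136$ cannot be replaced in these results by any number larger than $1/4$. Thus the gravity time is the correct universal scale of convergence, but convergence up to $\tg$ itself can fail.
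\end{abstract}

\section{Introduction and the soil models}\label{intro}

Water enters the ground under the action of capillarity and gravity. The first dominates at early times and the second at late times. Describing the passage from one regime to the other is a basic task of soil physics and hydrology.

Let $z>0$ be the depth, $h$ the pressure head, $\theta=\theta(h)$ the water content, and $K$ the hydraulic conductivity. Darcy's law and the conservation of mass give Richards' equation \cite{Richards}
\begin{equation}\label{RE}
\theta_t=\big(K(h_z-1)\big)_z .
\end{equation}
In the classical infiltration problem the soil has initially a uniform head $h_0$, and its surface is kept at a head $h_1>h_0$. We denote the corresponding values of $\theta$ and $K$ by $\theta_0,K_0$ and $\theta_1,K_1$.

Philip \cite{Philip1,Philip4} expanded the depth $Z$ at which a given moisture level is found, and the cumulative infiltration $I$, in the series
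\begin{equation}\label{series}
Z=\sum_{n=1}^\infty \varphi_n\,t^{n/2},\qquad I(t)=K_0t+\sum_{n=1}^\infty S_n\,t^{n/2}.
\end{equation}
Here each $\varphi_n$ is a function of the level, and $S=S_1$ is the sorptivity. On physical and numerical grounds he proposed \cite{Philip69} the gravity time
\begin{equation}\label{tgrav}
\tg=\Big(\frac{S}{K_1-K_0}\Big)^2
\end{equation}
as the measure of the range in which \eqref{series} can be used. Truncations of \eqref{series} and the time \eqref{tgrav} have become standard tools for interpreting infiltration experiments, see e.g.\ \cite{Haverkamp,Rahmati}.

The derivation of \eqref{series} is formal, and it leaves two questions. Does the series converge to the solution? Is its range of convergence controlled by $\tg$? Both can be examined when a closed formula is available, as for the Green--Ampt soil \cite{GreenAmpt}, the linear soil \cite{Philip69} and the three-parameter equation \cite{Parlange}. For an integrable family of soils, Triadis and Broadbridge \cite{TB10,TB12} obtained the coefficients by an exact recursion. We are not aware of a convergence proof for general soils. The mathematical theory of \eqref{RE} provides existence, uniqueness and qualitative properties of weak solutions \cite{AltLuckhaus,Carrillo,Gilding,Otto}, as well as the similarity profile $\varphi_1$ \cite{AtkinsonPeletier}. It does not provide bounds on $\varphi_n$ as $n\to\infty$. The difficulty is that the problem is singular at $t=0$ and may degenerate at both the dry and the saturated end. This paper answers both questions.

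We now put the problem in the form to be studied. Assume that
\[
U=\int_{h_0}^{h_1}K\,dh<\infty,
\]
where $h_0=-\infty$ is allowed, and introduce the Kirchhoff potential $w=\int_{h_0}^hK\,dh\in[0,U]$. Write $\theta-\theta_0=b(w)$ and $K-K_0=k(w)$. We obtain the initial, boundary value problem (IBVP)
\begin{equation}\label{IBVP}
\begin{cases}
b(w)_t=w_{zz}-k(w)_z&\text{for } z>0,\ t>0,\\
w=U&\text{for } z=0,\\
b(w)=0&\text{for } t=0,
\end{cases}
\end{equation}
and $I(t)=K_0t+\int_0^\infty b(w(z,t))\,dz$.

Let $J=(0,U]$ and $B=b(U)$. Throughout the paper we assume:
\begin{enumerate}
\item[(A1)] $b$ is positive and nondecreasing on $J$;
\item[(A2)] $k$ is a Borel function, and $0\le k\le Vb/B$ on $J$ for some constant $V>0$.
\end{enumerate}

Suppose for the moment that $w$ is smooth and decreasing in $z$. For $u\in J$, let $Z(u,t)$ be the depth at which $w=u$. With $\wedge$ denoting the minimum, set
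\[
Q(u,t)=\int_0^\infty b(u)\wedge b(w(z,t))\,dz=b(u)Z+\int_Z^\infty b(w)\,dz .
\]
By \eqref{IBVP}, $Q_t=k(u)-w_z(Z,t)$. Taking $v=w(z,t)$ as the variable of integration, we find
\begin{equation}\label{Qeq}
Q(u,t)=\int_J\frac{b(u)\wedge b(v)}{Q_t(v,t)-k(v)}\,dv,
\end{equation}
and
\begin{equation}\label{ZI}
Z(u,t)=\int_u^U\frac{dv}{Q_t(v,t)-k(v)},\qquad I(t)=K_0t+Q(U,t).
\end{equation}
When the diffusivity $D=K\,dh/d\theta$ exists, these are an integrated form of the equation
\[
\frac{\partial}{\partial t}\int_{\theta_0}^\theta Z\,d\theta=K-K_0-\frac{D}{Z_\theta}
\]
from which Philip obtained \eqref{series}. The flux equation \eqref{Qeq} contains no derivative of $b$ or $k$. It therefore covers the following two models at once.

\medskip
\textbf{Model 1 (continuous soils).} The function $\theta(h)$ is continuous and nondecreasing, with $\theta(h)>\theta_0$ for $h>h_0$. The conductivity is a continuous, nondecreasing function of $\theta$, positive for $\theta>\theta_0$. Then $b$ and $k$ are continuous on $[0,U]$, they vanish at $0$, and
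\begin{equation}\label{kofb}
b(u)=b(v)\quad\text{implies}\quad k(u)=k(v).
\end{equation}
Ponding, or an air-entry pressure, makes $b$ and $k$ constant near $U$. Condition (A2) says that $(K-K_0)/(\theta-\theta_0)$ is bounded, which is a restriction at $\theta_0$ only. If $K$ is a convex function of $\theta$, we take $V=K_1-K_0$.

\medskip
\textbf{Model 2 (sharp-front soils).} Here $b\equiv B$ on $J$ and $k$ is nondecreasing, and we take $V=k(U)=K_1-K_0$. Then $Q$ does not depend on $u$, and \eqref{Qeq} becomes
\begin{equation}\label{sharp}
Q(t)=B\int_J\frac{dv}{Q'(t)-k(v)} .
\end{equation}
These are the soils with a delta-function diffusivity, see \cite{Parlange,TB12}. A constant $k$ gives the Green--Ampt equation.

\medskip
Our results are stated in terms of the times
\begin{equation}\label{Tdef}
t_*=\Big(\frac SV\Big)^2\qquad\text{and}\qquad T=\frac{(3-2\sqrt2)^2}{4}\,t_*>\frac{t_*}{136}.
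\end{equation}
Note that $t_*=\tg$ in Model 1 with convex $K$, and in Model 2.

The remaining sections proceed in the following order. In section \ref{basic}, we prove a maximum principle for the kernel in \eqref{Qeq}. It yields Lemma \ref{resolvent}, on which the paper rests: the linear problem for the $n$-th coefficient has a solution operator of norm less than one, for every $n$ and every soil. In section \ref{coef}, we combine this with the method of majorants. Theorem \ref{main} shows that both series in \eqref{series} converge for $t\le T$ and bounds their remainders. In section \ref{ibvp}, we prove that for Model 1 their sums give the unique weak solution of \eqref{IBVP}, see Theorem \ref{represent}. Section \ref{range} concerns the size of the constant in \eqref{Tdef}. For each $c>1/4$, Theorem \ref{optimal} gives a sharp-front soil whose series diverges at $t=c\,\tg$, and shows that at this time the terms admit no uniform bound even among soils with polynomial $D$ and $K$.

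\section{Basic properties of the flux equation}\label{basic}

For a measurable function $y$ on $J$ with $by\in L^1(J)$, define
\[
(Gy)(u)=\int_J\big(b(u)\wedge b(v)\big)\,y(v)\,dv\quad\text{for }u\in J.
\]
By (A1), the kernel satisfies
\begin{equation}\label{kernel}
b(u)b(v)/B\le b(u)\wedge b(v)\le b(v).
\end{equation}

\begin{lemma}[Maximum principle]\label{MP}
Let $by\in L^1(J)$. If $y\le0$ almost everywhere on the set $\{Gy>0\}$, then $Gy\le0$ on $J$.
\end{lemma}
\begin{proof}
For $\beta\ge0$, let $H(\beta)=\int_J(\beta\wedge b(v))\,y(v)\,dv$. This function is bounded and continuous, $H(0)=0$, and $Gy=H\circ b$.

Suppose that $\{H>0\}$ has a component $(\beta_1,\beta_2)$, where $0\le\beta_1<\beta_2\le\infty$. If $b(v)\notin(\beta_1,\beta_2)$, then $\beta\mapsto(\beta\wedge b(v))y(v)$ is affine on this interval. If $b(v)\in(\beta_1,\beta_2)$, then $(Gy)(v)>0$. For almost every such $v$ we have $y(v)\le 0$, and the same function is convex. Hence $H$ is convex on $(\beta_1,\beta_2)$.

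Now $H(\beta_1)=0$. Moreover, either $H(\beta_2)=0$, or $\beta_2=\infty$ and $H$ is bounded. In both cases convexity gives $H\le0$ on $(\beta_1,\beta_2)$, a contradiction.
\end{proof}

Without gravity, that is for $k=0$, the function $Q=2f(u)\sqrt t$ solves \eqref{Qeq} when
\begin{equation}\label{feq}
2f=G(1/f).
\end{equation}
The ratio $f/f(U)$ is known as the flux--concentration relation, and the map $\mathcal F$ below is the iteration of Philip and Knight \cite{PhilipKnight}. We include a proof of existence because $b$ is only monotone.

\begin{lemma}\label{leading}
Equation \eqref{feq} has a unique positive solution $f$ with $b/f\in L^1(J)$. With $S=2f(U)$, it satisfies
\begin{equation}\label{fbounds}
\frac{S}{2B}\,b\le f\le\frac S2\quad\text{on }J,\qquad 2\int_Jb\,dv\le S^2\le 2BU.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal C\subset L^1(J)$ be the set of nondecreasing functions $F$ with $b/B\le F\le1$. It is convex, and it is compact by Helly's theorem. Define
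\[
\mathcal F(F)=G(1/F)\Big/\int_J\frac bF\,dv .
\]
By \eqref{kernel}, $\mathcal F$ maps $\mathcal C$ into itself. Both integrands are at most $B$, and the denominator is at least $\int_Jb\,dv>0$. Thus $\mathcal F$ is continuous by dominated convergence, and Schauder's theorem gives a fixed point $F$. We take the representative $F=\mathcal F(F)$, for which $F(U)=1$. Set
\[
S=\Big(2\int_J\frac bF\,dv\Big)^{1/2}\quad\text{and}\quad f=\frac S2F.
\]
Then \eqref{feq} and \eqref{fbounds} hold.

If $\tilde f$ is another solution, let $y=1/f-1/\tilde f$. Then $Gy=2(f-\tilde f)$, so $y<0$ wherever $Gy>0$. Lemma \ref{MP} gives $f\le\tilde f$, and equality follows by symmetry.
\end{proof}

Let $X$ be the Banach algebra of bounded Borel functions on $J$, with the supremum norm $\|\cdot\|$. Define
\begin{equation}\label{Pdef}
Pg=\frac1{2f}\,G(g/f)\quad\text{for }g\in X.
\end{equation}
The operator $P$ preserves positivity, and $P1=1$ by \eqref{feq}. In particular it is bounded on $X$.

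\begin{lemma}[Resolvent estimate]\label{resolvent}
For $\lambda\ge0$ and real-valued $r\in X$, the equation
\begin{equation}\label{reseq}
q=\lambda P(r-q)
\end{equation}
has a unique solution $q=R_\lambda r$ in $X$, and
\begin{equation}\label{resest}
\frac{\lambda}{1+\lambda}\inf_Jr\le R_\lambda r\le\frac{\lambda}{1+\lambda}\sup_Jr .
\end{equation}
\end{lemma}
\begin{proof}
We first prove \eqref{resest} for an arbitrary solution $q\in X$. Let $m=\sup r$. Since $P1=1$, the functions
\[
\hat q=q-\frac{\lambda m}{1+\lambda}\quad\text{and}\quad\hat r=r-m\le0
\]
also satisfy \eqref{reseq}. Let $y=\lambda(\hat r-\hat q)/(2f)$. Then $by$ is bounded and $Gy=f\hat q$. Wherever $Gy>0$ we have $\hat q>0$, hence $y\le0$. By Lemma \ref{MP}, $\hat q\le0$. This is the upper bound, and the lower bound follows on replacing $(q,r)$ by $(-q,-r)$.

Given $g\in X$, the functions $r=g+\lambda Pg$ and $q=\lambda Pg$ satisfy \eqref{reseq}. Therefore
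\[
\|g\|=\|r-q\|\le2\|({\rm Id}+\lambda P)g\|\quad\text{for all }\lambda\ge0.
\]
By the method of continuity, starting from $\lambda=0$, the operator ${\rm Id}+\lambda P$ is invertible for all $\lambda\ge 0$. Hence \eqref{reseq} is uniquely solvable.
\end{proof}

Our majorants are the following two sequences. Let $c_1=d_0=1$ and
\begin{equation}\label{cd}
c_n=\sum_{j=1}^{n-1}c_jd_{n-j}\quad(n\ge2),\qquad d_n=\sum_{j=1}^{n}c_jd_{n-j}\quad(n\ge1).
\end{equation}
The numbers $c_n=1,1,3,11,45,\dots$ are the little Schr\"oder numbers, see \cite{Stanley}.

\begin{lemma}\label{majorant}
Let $\rho=3-2\sqrt2$. Then
\begin{equation}\label{sums}
\sum_{n\ge1}c_n\rho^n\le1-\frac1{\sqrt2}\qquad\text{and}\qquad\sum_{n\ge0}d_n\rho^n\le\sqrt2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $C_N$ and $D_N$ be the partial sums over $n\le N$, so that $C_0=0$ and $D_0=1$. If the bounds hold for $N-1$, then \eqref{cd} gives
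\[
C_N\le\rho+C_{N-1}(D_{N-1}-1)\le\rho+\Big(1-\frac1{\sqrt2}\Big)(\sqrt2-1)=1-\frac1{\sqrt2},
\]
and then $D_N\le1+C_ND_{N-1}\le\sqrt2$.
\end{proof}

\section{The series and estimates of its coefficients}\label{coef}

\subsection{The recursion}

Let $\tau=\sqrt t$ and $\kappa=k/f$. By (A2) and \eqref{fbounds},
\begin{equation}\label{kappa}
0\le\kappa\le a,\quad\text{where } a=2V/S .
\end{equation}
The definition \eqref{Tdef} of $T$ means that $a\sqrt T=\rho$.

We look for a solution of \eqref{Qeq} in the form
\begin{equation}\label{Qseries}
Q=2f\sum_{n\ge0}\frac{q_n}{n+1}\,\tau^{n+1},\quad\text{with } q_0=1\text{ and } q_n\in X.
\end{equation}
As formal series,
\begin{equation}\label{psidef}
Q_t-k=\frac f\tau(1-\psi),\quad\text{where }\psi=\sum_{n\ge1}\psi_n\tau^n=\kappa\tau-\sum_{n\ge1}q_n\tau^n .
\end{equation}
Let $g=(1-\psi)^{-1}=\sum_{n\ge0}g_n\tau^n$, that is,
\begin{equation}\label{grec}
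g_0=1,\qquad g_n=\sum_{j=1}^n\psi_jg_{n-j}\quad(n\ge1).
\end{equation}
The right-hand side of \eqref{Qeq} is $G(\tau g/f)=2f\tau Pg$. Thus \eqref{Qeq} is equivalent to
\begin{equation}\label{qPg}
q_n=(n+1)Pg_n\quad\text{for all }n\ge0.
\end{equation}

For $n=0$ this is the identity $P1=1$. For $n\ge1$ we have $g_n=r_n-q_n$, where
\begin{equation}\label{rdef}
r_1=\kappa,\qquad r_n=\sum_{j=1}^{n-1}\psi_jg_{n-j}\quad(n\ge2).
\end{equation}
The function $r_n$ involves only coefficients of index less than $n$. By Lemma \ref{resolvent}, equations \eqref{qPg} therefore have the unique solution
\begin{equation}\label{qrec}
q_n=R_{n+1}r_n\quad(n\ge1).
\end{equation}
Substituting into \eqref{ZI}, we find the coefficients of Philip's series \eqref{series}:
\begin{equation}\label{coefs}
\varphi_n(u)=\int_u^U\frac{g_{n-1}}f\,dv,\qquad S_n=\frac Sn\,q_{n-1}(U)\quad(n\ge1).
\end{equation}
They are finite for every $u\in J$ by \eqref{fbounds}.

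\subsection{Convergence and remainder estimates}

The factor $n+1$ in \eqref{qPg} comes from the time derivative. Lemma \ref{resolvent} absorbs it, and we obtain geometric bounds.

\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}, and let $T$ be given by \eqref{Tdef}.
\begin{enumerate}
\item[\rm(i)] Both series in \eqref{series} converge absolutely for $0\le t\le T$. For such $t$, all $u\in J$ and all $N\ge1$,
\begin{align}
\sum_{n>N}|\varphi_n(u)|\,t^{n/2}&\le(\sqrt2-1)\Big(\frac tT\Big)^{N/2}\varphi_1(u)\sqrt t,\label{remZ}\\
\sum_{n>N}|S_n|\,t^{n/2}&\le\frac{1-1/\sqrt2}{N+1}\Big(\frac tT\Big)^{N/2}S\sqrt t.\label{remI}
\end{align}
\item[\rm(ii)] For $0<t<T$, the sum $Q$ of \eqref{Qseries} satisfies
\begin{equation}\label{fluxbounds}
\frac{f}{\sqrt{2t}}\le Q_t-k\le\frac{2f}{\sqrt t}
\end{equation}
and solves \eqref{Qeq}. The functions $Z$ and $I$ in \eqref{ZI} are the sums of the series \eqref{series}.
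\end{enumerate}
\end{theorem}
\begin{proof}
We claim that for all $n\ge1$,
\begin{equation}\label{claim}
\|q_n\|\le c_na^n,\qquad\|\psi_n\|\le c_na^n,\qquad\|g_n\|\le d_na^n .
\end{equation}
By \eqref{kappa} and \eqref{resest}, $0\le q_1\le2a/3$. Hence $\psi_1=g_1=\kappa-q_1$ takes values in $[-2a/3,a]$. Since $c_1=d_1=1$, the claim holds for $n=1$.

Let $n\ge2$, and assume the claim for smaller indices. By \eqref{rdef} and \eqref{cd}, $\|r_n\|\le c_na^n$. By \eqref{qrec} and \eqref{resest},
\[
\|\psi_n\|=\|q_n\|\le\|r_n\|\le c_na^n .
\]
Then \eqref{grec} and \eqref{cd} give $\|g_n\|\le d_na^n$, which proves \eqref{claim}.

(i) From \eqref{coefs} and \eqref{claim}, for $n\ge2$,
\[
|\varphi_n|\le d_{n-1}a^{n-1}\varphi_1\qquad\text{and}\qquad|S_n|\le c_{n-1}a^{n-1}S/n .
\]
If $n>N$ and $t\le T$, then $(a\tau)^{n-1}\le\rho^{n-1}(t/T)^{N/2}$. Summing over $n>N$ and using \eqref{sums}, we obtain \eqref{remZ} and \eqref{remI}.

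(ii) By \eqref{claim} and \eqref{sums}, the series $\sum q_n\tau^n$, $\psi$ and $g$ converge absolutely in $X$ for $|\tau|\le\sqrt T$, and $\|\psi\|\le1-1/\sqrt2$ there. Thus \eqref{Qseries} may be differentiated term by term for $0<t<T$, and \eqref{psidef} gives \eqref{fluxbounds}. By \eqref{grec}, $(1-\psi)g=1$, so that
\begin{equation}\label{ydef}
y:=\frac1{Q_t-k}=\frac{\tau g}f .
\end{equation}
Since $P$ is bounded on $X$, \eqref{qPg} gives $Q=2f\tau Pg=Gy$, which is \eqref{Qeq}. Finally, $1/f$ is bounded on $[u,U]$ for each $u\in J$, so \eqref{ydef} may be integrated term by term. Together with \eqref{coefs}, this proves the last assertion.
\end{proof}

Estimate \eqref{remZ} bounds the relative error uniformly over the whole profile. It applies both when the wetting front has finite depth and when $\varphi_1(u)\to\infty$ as $u\to0$. For the first corrections we have more precise bounds.

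\begin{corollary}\label{low}
Under {\rm(A1)} and {\rm(A2)},
\[
0\le S_2\le\tfrac23V\qquad\text{and}\qquad 0\le S_3\le V^2/S .
\]
\end{corollary}
\begin{proof}
We have $0\le q_1\le2a/3$. Also $r_2=\psi_1^2\in[0,a^2]$, so $0\le q_2\le3a^2/4$ by \eqref{resest}. Now use \eqref{coefs} and $a=2V/S$.
\end{proof}

\begin{remark}\label{model2}
In Model 2 we have $f\equiv S/2$ and $S^2=2BU$. Writing $\bar r$ for the mean of $r$ over $J$, we have
\begin{equation}\label{mean}
Pr=\bar r\qquad\text{and}\qquad R_\lambda r=\frac{\lambda}{1+\lambda}\,\bar r .
\end{equation}
Hence $S_2=\frac23\bar k$, and neither bound on $S_2$ can be improved. For $k\equiv V$, the recursion reproduces the Green--Ampt expansion
\[
I-K_0t=S\,t^{1/2}+\frac{2V}3\,t+\frac{V^2}{9S}\,t^{3/2}-\frac{4V^3}{135S^2}\,t^2+\cdots .
\]
\end{remark}

\section{Convergence to the solution of the IBVP}\label{ibvp}

The passage from \eqref{IBVP} to \eqref{Qeq} in section \ref{intro} was formal. In this section we consider Model 1 and show that the series does represent the solution of Richards' equation.

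\begin{definition}\label{weak}
A weak solution of \eqref{IBVP} on $(0,T_0)$ is a measurable function $w:(0,\infty)\times(0,T_0)\to[0,U]$ with the following properties.
\begin{enumerate}
\item[(a)] $w_z$ is locally integrable on $[0,\infty)\times(0,T_0)$, and $w(0,t)=U$ for almost every $t$.
\item[(b)] The function $t\mapsto\int_0^\infty b(w)\,dz$ is essentially bounded and has essential limit $0$ as $t\to0$.
\item[(c)] The equation in \eqref{IBVP} holds in the sense of distributions.
\end{enumerate}
\end{definition}

No monotonicity in $z$ is assumed. Uniqueness theorems for such equations are known in various settings \cite{AltLuckhaus,Carrillo,Otto}. We give a short proof that fits the present hypotheses, using the familiar device of integrating the equation in $z$.

\begin{proposition}\label{unique}
In Model 1, under {\rm(A2)}, there is at most one weak solution on $(0,T_0)$.
\end{proposition}
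\begin{proof}
For a weak solution $w$, let $M(z,t)=\int_z^\infty b(w)\,dz'$. By (c), the distribution $M_t+w_z-k(w)$ does not depend on $z$. Test it with $\chi(t)R^{-1}\zeta(z/R)$, where $\chi\in C_c^\infty(0,T_0)$, and $\zeta\in C_c^\infty(1,2)$ has integral $1$. As $R\to\infty$, the term with $M$ tends to $0$ by dominated convergence. The other two terms are $O(1/R)$, because $w$ is bounded and $0\le k(w)\le Vb(w)/B$. Hence
\begin{equation}\label{Meq}
M_t=k(w)-w_z,\qquad M_z=-b(w).
\end{equation}

Let $\tilde w$ be a second weak solution, with the corresponding function $\tilde M$. Write
\[
N=M-\tilde M,\quad\delta w=w-\tilde w,\quad\delta b=b(w)-b(\tilde w),\quad\delta k=k(w)-k(\tilde w).
\]
All four functions are bounded, and $\delta w\,\delta b\ge0$. Fix $\eps>0$. By \eqref{kofb}, the continuous function $(u-v)(b(u)-b(v))$ is positive on the compact subset of $[0,U]^2$ where $|k(u)-k(v)|\ge\eps$. Thus there is $C_\eps>0$ such that
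\begin{equation}\label{dk}
|\delta k|\le\eps+C_\eps\,\delta w\,\delta b .
\end{equation}

Let $\lambda\ge C_\eps$, and let $\omega(z)$ be Lipschitz with compact support in $[0,\infty)$. We use \eqref{Meq} and integrate by parts in $z$, noting that $\delta w=0$ at $z=0$. In the sense of distributions on $(0,T_0)$,
\[
\frac d{dt}\int_0^\infty e^{\lambda N}\omega\,dz=\lambda\int_0^\infty e^{\lambda N}\big[(\delta k-\lambda\,\delta w\,\delta b)\,\omega+\delta w\,\omega'\big]\,dz .
\]
By approximation, this identity also holds for $\omega=e^{-\eps z}$. For that weight, let $E(t)$ be the integral on the left. Then \eqref{dk} gives $E'\le\lambda\eps(1+U)E$, and (b) gives $E(0+)=1/\eps$. Therefore
\[
E(t)^{1/\lambda}\le\eps^{-1/\lambda}e^{\eps(1+U)t}\quad\text{for almost every }t.
\]
Letting $\lambda\to\infty$ along a sequence, we get $N\le\eps(1+U)t$ almost everywhere. Since $\eps$ is arbitrary, $N\le0$, and by symmetry $N=0$.

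It follows that $\delta b=0$, and then $\delta k=0$ by \eqref{kofb}. Now \eqref{Meq} gives $(\delta w)_z=0$, and (a) gives $\delta w=0$.
\end{proof}

\begin{theorem}\label{represent}
In Model 1, under {\rm(A2)}, problem \eqref{IBVP} has a unique weak solution $w$ on $(0,T)$. It is continuous and nonincreasing in $z$. For $0<t<T$ and $u\in J$, the value $u$ is taken at exactly one depth, namely
\[
z=\sum_{n\ge1}\varphi_n(u)\,t^{n/2}.
\]
Moreover,
\[
\int_0^\infty b(w(z,t))\,dz=\sum_{n\ge1}S_n\,t^{n/2}.
\]
\end{theorem}
\begin{proof}
By Proposition \ref{unique}, it suffices to construct a weak solution with these properties. Let $Q$ and $Z$ be as in Theorem \ref{main}, and let $y=-Z_u$ be given by \eqref{ydef}.

By \eqref{fluxbounds} and \eqref{fbounds}, $y\ge\sqrt t/S$, and $y(\cdot,t)$ is locally bounded on $J$. Thus $Z(\cdot,t)$ is a decreasing, locally bi-Lipschitz map of $J$ onto an interval $[0,L(t))$, where $L(t)\le\infty$. Let $w(\cdot,t)$ be its inverse, extended by $0$ for $z\ge L(t)$. Then $w$ is continuous, $w(0,t)=U$, and $w(\cdot,t)$ has Lipschitz constant at most $S/\sqrt t$. This gives (a). Since $w_z=-1/y(w,t)$ for almost every $z<L(t)$, we have
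\begin{equation}\label{fluxid}
k(w)-w_z=\begin{cases}Q_t(w,t)&\text{for almost every } z<L(t),\\ 0&\text{for } z>L(t).\end{cases}
\end{equation}

The change of variable $z=Z(v,t)$ gives
\[
\int_0^\infty b(w)\,dz=\int_Jby\,dv=Q(U,t)=\sum_{n\ge1}S_n\,t^{n/2}.
\]
This proves the last formula of the theorem, and also (b).

It remains to verify (c). Let $db$ be the Stieltjes measure of $b$. It has no atoms, and $b(u)\wedge b(v)=\int_0^{u\wedge v}db$. By Fubini's theorem,
\[
Q(u,t)=\int_0^uZ(s,t)\,db(s)\qquad\text{and}\qquad\int_J\varphi_1\,db=\int_J\frac bf\,dv=S .
\]
By \eqref{ydef}, $|Z|+|Z_t|\le C\varphi_1$, locally uniformly in $t\in(0,T)$. We may therefore differentiate under the integral sign:
\begin{equation}\label{dq}
Q_t(u,t)=\int_0^uZ_t(s,t)\,db(s).
\end{equation}

Let $\zeta\in C_c^\infty(0,\infty)$ and $\Xi(z)=\int_0^z\zeta\,dz'$. Since $w(z,t)>u$ exactly when $z<Z(u,t)$,
\[
\int_0^\infty b(w)\,\zeta\,dz=\int_J\Xi(Z(u,t))\,db(u).
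\]
We differentiate this in $t$ and integrate by parts in $u$, using \eqref{dq}. There are no boundary terms, because $\zeta(0)=0$ and $Q_t(0+,t)=0$. By \eqref{fluxid},
\[
\frac d{dt}\int_0^\infty b(w)\,\zeta\,dz=\int_J\zeta(Z)Z_t\,db=\int_JQ_t\,\zeta'(Z)\,y\,du=\int_0^\infty\big(k(w)-w_z\big)\zeta'\,dz .
\]
This is (c).
\end{proof}

\section{Range of convergence}\label{range}

For Model 1 with convex $K$, and for Model 2, Theorem \ref{main} gives convergence up to $\tg/136$ with bounds that are uniform over all soils. We now show that no such statement holds beyond $\tg/4$. The examples are soils whose conductivity rises steeply just below saturation.

\begin{theorem}\label{optimal}
Let $c>1/4$.
\begin{enumerate}
\item[\rm(i)] There is a soil of Model 2 for which $\sum S_nt^{n/2}$ has unbounded terms at $t=c\,\tg$.
\item[\rm(ii)] There is a sequence of soils of Model 1, with $\theta_0=K_0=0$ and $\theta_1=K_1=1$, whose diffusivities and conductivities are increasing convex polynomials in $\theta\in[0,1]$, such that $S^{(j)}\to\sqrt2$ and
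\[
\sup_{j,n}\,|S_n^{(j)}|\,\big(c\,\tg^{(j)}\big)^{n/2}=\infty .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $0<\eps<1$ and $U=B=1$. Let $k=0$ on $(0,1-\eps]$ and $k=1$ on $(1-\eps,1]$. Then $S^2=\tg=2$. With $p=1/Q_t$, equation \eqref{sharp} reads
\begin{equation}\label{Gamma}
Q=\Gamma(p),\quad\text{where }\Gamma(p)=(1-\eps)p+\frac{\eps p}{1-p}.
\end{equation}
The derivative $\Gamma'(p)=1-\eps+\eps(1-p)^{-2}$ vanishes at
\[
p_c=1+i\eta,\quad\text{where }\eta=\sqrt{\eps/(1-\eps)}.
\]

Let $R\in(0,\infty]$ be the radius of convergence of $Q(\tau)=\sum S_n\tau^n$. The function $p(\tau)=2\tau/Q'(\tau)$ is meromorphic in the disc $|\tau|<R$, with $p(0)=0$ and $p'(0)=2/S$. By Theorem \ref{main}, \eqref{Gamma} holds for small $\tau>0$, and hence in the whole disc. Since $Q$ is finite there, $p$ has no poles and omits the value $1$. Differentiating \eqref{Gamma} gives
\begin{equation}\label{ode}
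2\tau=p\,\Gamma'(p)\,p'(\tau).
\end{equation}
Consequently, $p'$ has no zeros in the disc, and $p$ omits the value $p_c$.

We lift the segment from $0$ to $p_c$. Let $\tau(\sigma)$ be the maximal solution in the disc of
\[
\frac{d\tau}{d\sigma}=\frac{p_c}{p'(\tau)},\qquad\tau(0)=0,
\]
for real $\sigma\ge0$. Then $p(\tau(\sigma))=\sigma p_c$, and \eqref{ode} gives
\[
\tau(\sigma)^2=\int_0^{\sigma p_c}s\,\Gamma'(s)\,ds,
\]
where the integral is taken along the segment. The line through $0$ and $p_c$ has distance $\eta/|p_c|$ from the point $1$. Hence the integral of $|1-s|^{-2}$ over this line equals $\pi|p_c|/\eta$. For $\sigma\le1$ we obtain
\[
|\tau(\sigma)|^2\le\frac{|p_c|^2}2+\frac{\pi\eps|p_c|^2}\eta=\frac1{2(1-\eps)}+\pi\eta=:m_\eps .
\]
If $R^2>m_\eps$, then $\tau(\sigma)$ stays in a compact subset of the disc and exists up to $\sigma=1$. This gives $p(\tau(1))=p_c$, which is impossible. Therefore $R^2\le m_\eps$.

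As $\eps\to0$, $m_\eps\to1/2=\tg/4$. We fix $\eps$ so small that $m_\eps<c\,\tg$, and (i) follows.

(ii) Keep this $\eps$. For integers $j\ge2$, define a soil by
\[
K=\theta^{j^2},\qquad u=(1-\eps)\theta^j+\eps\theta^{j^3},\qquad D=\frac{du}{d\theta}\qquad(0\le\theta\le1),
\]
with the head $h=-\int_\theta^1(D/K)\,d\theta$. It belongs to Model 1, with $U=B=V=1$. The functions $b_j(u)=\theta$ and $k_j(u)=K$ have the following limits as $j\to\infty$.
\begin{itemize}
\item For $u\in J$ we have $\theta^j\ge u$, so $b_j(u)\to1$.
\item For $u<1-\eps$ we have $\theta^j\le u/(1-\eps)<1$, so $k_j(u)\to0$.
\item For $u>1-\eps$ we have $\theta^{j^3}\ge(u-1+\eps)/\eps>0$, so $k_j(u)\to1$.
\end{itemize}
Thus $(b_j,k_j)$ converges almost everywhere to the soil of part (i). By \eqref{fbounds}, $S^{(j)}\to\sqrt2$ and $f_j\to1/\sqrt2$ pointwise on $J$. For fixed $u\in J$, the kernel of the operator $P_j$ in \eqref{Pdef} satisfies
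\[
0\le\frac{b_j(u)\wedge b_j(v)}{2f_j(u)f_j(v)}\le\frac1{S^{(j)}f_j(u)},
\]
and it tends to $1$ for every $v\in J$. Hence it tends to $1$ in $L^1(J)$ as a function of $v$.

Suppose that functions $r^{(j)}$ are bounded in $X$ and converge to $r$ almost everywhere. Fix $\lambda>0$, and let $q^{(j)}$ solve $q^{(j)}=\lambda P_j(r^{(j)}-q^{(j)})$. By \eqref{resest}, these functions are bounded in $X$. The convergence of the kernels gives
\[
q^{(j)}(u)-\lambda\int_J\big(r^{(j)}-q^{(j)}\big)\,dv\to0\quad\text{for every }u\in J.
\]
Integrating in $u$, we find that $\int_Jq^{(j)}\,dv\to\lambda\bar r/(1+\lambda)$. Hence $q^{(j)}(u)$ has this same limit for every $u\in J$. By \eqref{mean}, the limit is $R_\lambda r$ for the soil of part (i).

Now $\kappa_j=k_j/f_j$ converges boundedly almost everywhere. By induction on $n$, using \eqref{grec}, \eqref{rdef} and \eqref{qrec}, each $q_n^{(j)}$ converges at every point of $J$ to the corresponding coefficient of that soil. In particular $S_n^{(j)}\to S_n$ for each $n$. If the supremum in (ii) were finite, then $|S_n|(2c)^{n/2}$ would be bounded in $n$, contrary to (i).
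\end{proof}

\begin{remark}
Let $c_*$ be the supremum of the numbers $c$ for which the ratios $|S_n|(c\,\tg)^{(n-1)/2}/S$ are bounded uniformly in $n$ and over all soils of Model 1 with convex $K$. Theorems \ref{main} and \ref{optimal} give
\[
\frac1{136}<c_*\le\frac14 .
\]
We have not determined $c_*$. Note also that part (i) of Theorem \ref{optimal} concerns a sharp-front soil, and part (ii) a sequence of smooth soils. Neither asserts that the series diverges before $\tg$ for an individual smooth soil.
\end{remark}

\end{document}
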